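\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CN}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{stat}[thr]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}

\title{Fibres of the orbit method map for semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
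\maketitle

\begin{abstract}
Losev's orbit method attaches a primitive ideal of the enveloping algebra to every coadjoint orbit of a complex semisimple Lie algebra. He proved that this map is injective in the classical types, and the exceptional types were left open. We show that the map fails to be injective in every exceptional type, and we find all of its fibres. For a simple Lie algebra a fibre has at most four elements. With two exceptions in type $E_8$, the nontrivial fibres are indexed by the coadjoint orbits with non-abelian component group.
\end{abstract}

\tableofcontents

\section{Introduction}

A coadjoint orbit of a complex semisimple Lie algebra $\g$ is an orbit of the adjoint group $G$ in $\g^*$. The orbit method predicts that these orbits label primitive ideals of $U(\g)$. For $\mathfrak{sl}_n$ the labelling is the Dixmier map, which is injective by a theorem of Borho and Jantzen~\cite{BJ}. A map defined on all orbits in all types was found by Losev~\cite{L1}. His construction involves covers of orbits, so we begin with them.

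\begin{defn}
Let $O=G\xi$ be a coadjoint orbit. A {\it cover} of $O$ is a homogeneous space $G/G'$ with $G_\xi^\circ\subset G'\subset G_\xi$. The cover $\widehat O=G/G_\xi^\circ$ is called {\it universal}. Its group of deck transformations is the {\it component group} $A(O)=G_\xi/G_\xi^\circ$.
\end{defn}

For any cover $\widetilde O$, the algebra $\CN[\widetilde O]$ is a filtered Poisson deformation of the algebra of functions on a cover of a nilpotent orbit. Poisson deformations and quantizations of the latter algebra are classified by the same parameters. So we may pass to the quantization $\mc A(\widetilde O)$ that has the parameter of $\CN[\widetilde O]$. It receives a homomorphism from $U(\g)$.

\begin{defn}
The kernel of $U(\g)\to\mc A(\widetilde O)$ is denoted by $J(\widetilde O)$. The {\it orbit method map} is the map $O\mapsto J(O)$ from $\g^*/G$ to the set of primitive ideals of $U(\g)$.
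\end{defn}

\begin{thr}[Losev~\cite{L1}]
If $\g$ is classical, then the orbit method map is injective.
\end{thr}

The exceptional types were left open in~\cite{L1}, with the expectation that the map is injective there too. Later Topley~\cite{To} described the image of the map for classical $\g$. Losev, Mason-Brown and Matvieievskyi~\cite{LMM} determined, in all types, when two covers of nilpotent orbits have the same ideal.

Here we determine when two arbitrary coadjoint orbits have the same ideal. Let $\g$ be simple, and let $\mc S$ be the set of coadjoint orbits $O$ for which $A(O)$ is not abelian. This set is known explicitly, see Section~\ref{OrbitsSec}. It is empty in the classical types and has one element in each of the types $G_2$, $F_4$, $E_6$. In types $E_7$ and $E_8$ it is a finite union of families depending on at most one and two parameters respectively. For $O\in\mc S$ the group $A(O)$ is $S_3$, $S_4$ or $S_5$.

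\begin{thr}
\label{MainThr}
Let $\g$ be a simple Lie algebra.
\begin{enumerate}
\item If two different coadjoint orbits have the same ideal $I$, then $I=J(\widehat O)$ for some $O\in\mc S$.
\item Let $O$ run over $\mc S$ with the two orbits of part 3 removed. Then the ideals $J(\widehat O)$ are pairwise distinct. If $A(O)=S_m$, then exactly $m-1$ coadjoint orbits have the ideal $J(\widehat O)$.
\item Both exceptions occur in type $E_8$. For the nilpotent orbit $O=D_4(a_1)+A_1$ the fibre over $J(\widehat O)$ is $\{O\}$. There is exactly one non-nilpotent orbit $O_*\in\mc S$ whose universal cover has the same ideal as the universal cover of $E_8(a_7)$.
\end{enumerate}
\end{thr}

The proof also identifies the members of each fibre. Denote by $d(O)$ the degree of the nilpotent cover to which $O$ degenerates.

\begin{cor}
\label{MainCor}
The orbit method map of a semisimple Lie algebra is injective if and only if all simple factors are classical. For every simple Lie algebra the map $O\mapsto (J(O),d(O))$ is injective.
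\end{cor}

Our method comes from Klyuev's work~\cite{Kl} on deformations of an inclusion of Kleinian singularities. He shows, using the absence of certain derivations, that the deformation of the larger algebra is determined by that of the smaller one. Hence the Galois group acts on it, and commutative and noncommutative deformations of the inclusion can be listed side by side. We apply this approach to inclusions of algebras of functions on nilpotent covers. Commutative deformations of such an inclusion detect when a cover is not an orbit. Noncommutative ones detect when two ideals coincide. Klyuev's classification shows that the two kinds occur at shifted parameters. The shift is harmless for Galois covers, but for non-Galois covers it produces the fibres in Theorem~\ref{MainThr}.

The paper is organized in the following way. Section~\ref{DefSec} collects the results of Namikawa and Losev that we use. In Section~\ref{UniqSec} we describe the deformations with a given kernel by subgroups of a component group. For abelian component groups this amounts to Losev's proof of injectivity. In Section~\ref{ExistSec} we find when a quantization extends to a larger cover. In Section~\ref{ShiftSec} we measure the shift on slices of dimension two. Section~\ref{OrbitsSec} deals with the geometry of the orbits in $\mc S$. In Section~\ref{FibresSec} we prove the main theorem and write down the fibres in types $G_2$, $F_4$ and $E_6$.

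\section{Definitions and known results on deformations}
\label{DefSec}

\subsection{Conical symplectic singularities}

Let $X$ be a conical symplectic singularity whose Poisson bracket has degree $-2$. It is Cohen--Macaulay and has finitely many symplectic leaves~\cite{Ka}.

\begin{defn}
Let $\eps\in\{0,1\}$. An {\it $\eps$-deformation} of $X$ is a filtered algebra $\mc A$ with a graded Poisson isomorphism $\gr\mc A\cong\CN[X]$. For $\eps=0$ we require $\mc A$ to be a commutative Poisson algebra whose bracket lowers the filtration by $2$. For $\eps=1$ we require $\mc A$ to be an associative algebra whose commutator lowers the filtration by $2$, and we call $\mc A$ a {\it quantization}.
\end{defn}

The slice to a leaf $\mc L$ of codimension two is a Kleinian singularity $\CN^2/\Gamma$. Let $\mathfrak h^*_\Gamma$ be the complex span of its root system, with the bilinear form for which roots have square $2$. The group $\pi_1(\mc L)$ acts on $\mathfrak h^*_\Gamma$ by diagram automorphisms. Let $\PP_{\mc L}$ be the fixed subspace and $W_{\mc L}$ the fixed subgroup of the Weyl group. Put
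\[
\PP(X)=H^2(X^{reg},\CN)\oplus\bigoplus_{\mc L}\PP_{\mc L},\qquad W=\prod_{\mc L}W_{\mc L}.
\]

We write $\hbar$ for the Rees variable, of degree $1$. For $x\in X$ we denote by $\mc A^\wedge_x$ the completion of the Rees algebra of $\mc A$ at $x$.

\begin{thr}[Namikawa~\cite{Na}, Losev~\cite{L1,L2}; see also~\cite{LMM}, Chapter 4]
\label{ClassThr}
\leavevmode
\begin{enumerate}
\item For each $\eps$, isomorphism classes of $\eps$-deformations of $X$ are in bijection with $\PP(X)/W$. Both bijections commute with graded Poisson automorphisms of $X$. The $0$-deformation $\CN[X]$ has parameter $0$.
\item Let $\mc A$ have parameter $\lambda$, and let $x\in\mc L$. Then $\mc A_x^\wedge\cong\mathbb A\widehat\otimes_{\CN[[\hbar]]}\mc B_0^\wedge$. Here $\mathbb A$ is a formal Weyl algebra, or its Poisson analogue if $\eps=0$, and $\mc B$ is an $\eps$-deformation of $\CN^2/\Gamma$. In any such decomposition the parameter of $\mc B$ is the component $\lambda_{\mc L}$, up to an automorphism of the root system.
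\item If $Y\to X$ is a projective symplectic resolution, then $\PP(X)\cong H^2(Y,\CN)$.
\end{enumerate}
\end{thr}

\subsection{Covers of orbits}

From now on $\g$ is simple and is identified with $\g^*$. Let $\OO$ be a nilpotent orbit and $A=A(\OO)$. For a subgroup $H\subset A$ put
\[
\OO_H=\widehat\OO/H,\qquad X_H=\Spec\CN[\OO_H].
\]
In particular $\OO_1=\widehat\OO$, $X_H=X_1/H$, and $X_A$ is the normalization of $\overline\OO$. Each $X_H$ is a conical symplectic singularity, finite over $\overline\OO$, with $\g\subset\CN[X_H]$ in degree $2$, see~\cite{BK,L2}.

\begin{thr}[Losev~\cite{L1}, Sections 4 and 5; see also~\cite{LMM}, Chapter 7]
\label{CoversThr}
\leavevmode
\begin{enumerate}
\item For every $\eps$-deformation $\mc A$ of $X_H$, the map $\g\to\CN[X_H]$ lifts to a Lie algebra homomorphism $\g\to\mc A_{\leq2}$. The lift is unique up to an automorphism of the deformation.
\item If $\eps=0$, then $\mc A$ with this homomorphism is $\CN[\widetilde O]$ for a cover $\widetilde O$ of a coadjoint orbit. Every cover arises in this way.
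\item Let $\widetilde O$ cover the orbit of an element with Jordan decomposition $s+n$. Then $\OO$ is induced from the orbit of $n$ in the centralizer of $s$.
\item The space $\PP(X_A)$ is isomorphic to the center of a Levi subalgebra from which $\OO$ is induced.
\end{enumerate}
\end{thr}

We always equip an $\eps$-deformation with a map from $\g$. Two deformations of nilpotent covers are called {\it equivalent} if there is a filtered isomorphism between them that respects brackets and the maps from $\g$. It may induce a nontrivial isomorphism of the covers.

\begin{lem}
\label{FiltrationLem}
Let $\mc A$ be a $0$-deformation of $X_H$. An element $f$ lies in $\mc A_{\leq k}$ if and only if it satisfies an equation $f^r+a_1f^{r-1}+\dots+a_r=0$ with $a_i\in S(\g)_{\leq ki}$, where $\g$ has degree $2$.
\end{lem}
\begin{proof}
By the graded Nakayama lemma, the Rees algebra of $\mc A$ is finite over $S(\g)[\hbar]$. This gives the equation for $f\in\mc A_{\leq k}$. If an element of degree greater than $k$ satisfied such an equation, its symbol would be a nonzero nilpotent element of $\CN[X_H]$.
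\end{proof}

So the filtration on $\CN[\widetilde O]$ is intrinsic, and covers of coadjoint orbits correspond bijectively to equivalence classes of $0$-deformations. Covers of nilpotent orbits are those with parameter $0$. By Theorem~\ref{ClassThr}, the rule $\widetilde O\mapsto\mc A(\widetilde O)$ is a bijection from isomorphism classes of covers to equivalence classes of quantizations.

\section{Deformations with a given kernel}
\label{UniqSec}

In this section we realize deformations as algebras of invariants. We treat the commutative case first.

\begin{prop}
\label{CommProp}
Let $\CN[\widetilde O]$ be a $0$-deformation of $X_H$, where $\widetilde O$ covers $O$. Then there are subgroups $N'\subset H\subset K'\subset A$, with $N'$ normal in $K'$, such that:
\begin{enumerate}
\item $\CN[\widehat O]$ is a $0$-deformation of $X_{N'}$;
\item $A(O)=K'/N'$, and its action on $\CN[\widehat O]$ lifts the action on $X_{N'}$;
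\item $\CN[\widetilde O]=\CN[\widehat O]^{H/N'}$ as deformations of $X_H$.
\end{enumerate}
In particular, $\widetilde O$ is a coadjoint orbit if and only if $K'=H$.
\end{prop}
\begin{proof}
The algebra $\CN[\widehat O]$ deforms some nilpotent cover $X'$. By Lemma~\ref{FiltrationLem} the group $A(O)$ preserves its filtration. Being finite, it acts faithfully on $X'$, and it does so by deck transformations. Write $\widetilde O=\widehat O/F$. The same lemma shows that $\CN[\widetilde O]=\CN[\widehat O]^F$ as filtered algebras. Hence $X'/F=X_H$, and the claims follow from the Galois theory of $\OO_1\to\OO$.
\end{proof}

In the noncommutative case the role of $\widehat O$ is played by a sheaf.

\begin{defn}
A {\it sheaf quantization} of $\OO_H$ is a $G\times\CN^\times$-equivariant sheaf $\mc D$ of flat complete $\CN[[\hbar]]$-algebras with $\mc D/\hbar\mc D=\mc O_{\OO_H}$, such that $\hbar^{-2}[\cdot,\cdot]$ lifts the Poisson bracket. It comes with an equivariant map $\g\to\Gamma(\mc D)$ of degree $2$ that lifts the moment map and generates the action of $G$.
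\end{defn}

Taking $\CN^\times$-finite global sections and setting $\hbar=1$, we get a filtered algebra with a map from $U(\g)$. The kernel of this map is called the kernel of $\mc D$. A quantization of $X_H$ localizes to a sheaf quantization of $\OO_H$, and is recovered from it by this procedure.

A sheaf quantization has no nontrivial automorphisms. Indeed, the leading term of one would be a derivation of $\mc O_{\OO_H}$ that kills $\g$, and $\OO_H\to\g^*$ is unramified. Therefore a subgroup of $A$ that fixes the isomorphism class of a sheaf quantization $\mc D$ of $\OO_1$ acts on $\mc D$.

\begin{thr}[Moeglin~\cite{Mo}, Losev~\cite{L3,L4}]
\label{SheafThr}
Let $\mc E$ be the set of isomorphism classes of sheaf quantizations of $\OO_1$.
\begin{enumerate}
\item The rule $\mc D\mapsto\mc D^H$ is a bijection from $\mc E^H$ to the set of isomorphism classes of sheaf quantizations of $\OO_H$.
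\item Two elements of $\mc E$ have the same kernel if and only if they are conjugate under $A$.
\end{enumerate}
\end{thr}

In Losev's papers $\mc E$ appears as the set of one-dimensional modules over the finite $W$-algebra of $\OO$. In that language part 2 is a case of~\cite[Theorem 1.2.2]{L3}.

Let $I$ be the kernel of a quantization of a cover of $\OO$. It determines $\OO$, since $\overline\OO$ is its associated variety. Choose $\mc D\in\mc E$ with kernel $I$, and let $K\subset A$ be its stabilizer.

\begin{defn}
A subgroup $H\subset K$ is {\it admissible} if the map $\Gamma(\mc D)^H\to\CN[X_H]$ is surjective. In this case $\mc D^H$ comes from a quantization $\mc A_H$ of $X_H$. We denote by $O_H$ the cover of a coadjoint orbit such that $\mc A(O_H)=\mc A_H$.
\end{defn}

By averaging, $H$ is admissible exactly when the image of $\Gamma(\mc D)$ in $\CN[X_1]$ contains $\CN[X_H]$. So a subgroup of $K$ that contains a $K$-conjugate of an admissible subgroup is admissible. Theorem~\ref{SheafThr} gives the following.

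\begin{cor}
\label{FibreCor}
The rule $H\mapsto O_H$ is a bijection from $K$-conjugacy classes of admissible subgroups to isomorphism classes of covers $\widetilde O$ with $J(\widetilde O)=I$.
\end{cor}

It remains to decide which $O_H$ are orbits. Denote by $K'_H$ the group $K'$ attached to $O_H$ in Proposition~\ref{CommProp}.

\begin{lem}
\label{AutLem}
Both $\Norm_K(H)$ and $\Norm_{K'_H}(H)$ are equal to the stabilizer in $\Norm_A(H)$ of the parameter of $\mc A_H$. Hence the group of deck transformations of $O_H$ is $\Norm_K(H)/H$. If $O_H$ is an orbit, then $H$ is self-normalizing in $K$.
\end{lem}
\begin{proof}
Let $a\in\Norm_A(H)$. By Theorems~\ref{ClassThr} and~\ref{CoversThr}, $a$ fixes the parameter if and only if it lifts to a self-equivalence of the $\eps$-deformation with this parameter. For $\eps=1$ this means $a\in K$, by Theorem~\ref{SheafThr}. For $\eps=0$ the self-equivalences are the deck transformations of $O_H$. They form the group $\Norm_{K'_H}(H)/H$, by Proposition~\ref{CommProp}.
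\end{proof}

\section{The existence of the larger quantization}
\label{ExistSec}

\begin{defn}
A point $x\in X_1$ is {\it subgeneric} if it lies over an orbit of codimension two in $\overline\OO$. Its stabilizer in $A$ is denoted by $T_x$.
\end{defn}

Points that are neither subgeneric nor in $\OO_1$ form a closed subset of codimension at least four. For $N\subset H$, the map $X_N\to X_H$ is \'etale at the image of $x$ whenever $T_x\cap N=T_x\cap H$.

\begin{prop}
\label{LiftProp}
Let $H_1,\dots,H_r$, $r\geq1$, be admissible subgroups containing a subgroup $N$. Suppose that for every subgeneric $x$ there is an $i$ with $T_x\cap N=T_x\cap H_i$. Then $N$ is admissible.
\end{prop}

The case $r=1$ is close to the results of~\cite{LMM} on almost \'etale covers. We need $r=2$ in order to pass to Galois closures.

\begin{proof}
Put $R=\CN[X_N]$ and $B_n=\Gamma(\OO_N,\mc D^N/\hbar^n\mc D^N)$, so that $B_1=R$. We prove by induction on $n$ that $B_{n+1}\to B_n$ is surjective. The obstruction is the connecting map
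\[
\delta\colon B_n\to H^1(\OO_N,\mc O).
\]
Computing with local lifts, we get $\delta(ab)=\bar a\,\delta(b)+\bar b\,\delta(a)$, where the bar denotes the image in $R$. In particular $\delta(\hbar B_n)=0$. By the inductive assumption $B_n/\hbar B_n=R$. So $\delta$ is a derivation of $R$.

Elements of $\CN[X_{H_i}]$ lift to $\Gamma(\mc D)^N$, so $\delta$ kills them. Thus the $R$-module generated by the image of $\delta$ is a quotient of $\Omega_{X_N/X_{H_i}}$ for every $i$. By our hypothesis its support $Z'$ lies in $Z=X_N\setminus\OO_N$ and has codimension at least four.

We have $H^1(\OO_N,\mc O)=H^2_Z(R)$. Since $R$ is Cohen--Macaulay and $Z$ has codimension at least two, $H^0_Z(R)=H^1_Z(R)=0$. Hence
\[
H^0_{Z'}\bigl(H^2_Z(R)\bigr)=H^2_{Z'}(R)=0.
\]
It follows that $\delta=0$.
\end{proof}

\begin{cor}
\label{CoreCor}
Suppose that each $T_x$ is trivial or has prime order. Then there is a normal subgroup $N$ of $K$ such that $H\subset K$ is admissible if and only if $H\supset N$. The group $N$ is generated by the groups $T_x$ contained in it.
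\end{cor}
\begin{proof}
Let $H_1,H_2$ be admissible. Each $T_x$ either lies in $H_1\cap H_2$ or meets one of $H_1,H_2$ trivially. So $H_1\cap H_2$ is admissible by Proposition~\ref{LiftProp}. Hence there is a smallest admissible subgroup $N$, and it is normal in $K$. The subgroup generated by all $T_x\subset N$ is admissible by the case $r=1$, so it equals $N$.
\end{proof}

In this situation $K/N$ acts on $\mc A_N$, and $\mc A_H=\mc A_N^{H/N}$.

\section{The shift between commutative and noncommutative deformations}
\label{ShiftSec}

\subsection{Pairs of Kleinian singularities}

Let $\Gamma\subset\SL(2,\CN)$ be a finite group with averaging idempotent $\mathbf e$. Let $c=\sum c_gg$ be a central element of $\CN[\Gamma]$. Crawley-Boevey and Holland~\cite{CBH} defined the algebra
\[
\mc O_c(\Gamma)=\mathbf e\bigl(\CN\langle u,v\rangle\#\Gamma/(uv-vu-c)\bigr)\mathbf e.
\]
It is an $\eps$-deformation of $\CN^2/\Gamma$ when $c_1=\eps$. Its parameter $\lambda$ is given by $(\lambda,\alpha_V)=\tr_V(c)/|\Gamma|$, where $\alpha_V$ is the simple root attached to a nontrivial irreducible representation $V$, see~\cite{L1} and~\cite[Section 4.8]{LMM}.

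\begin{thr}[Klyuev~\cite{Kl}]
\label{KlyuevThr}
Let $\Gamma_1$ be normal in $\Gamma_2$. Any filtered deformation of the inclusion $\CN[u,v]^{\Gamma_2}\subset\CN[u,v]^{\Gamma_1}$ is isomorphic to $\mc O_c(\Gamma_2)\subset\mc O_c(\Gamma_1)$ for some $c\in Z(\CN[\Gamma_1])\cap Z(\CN[\Gamma_2])$.
\end{thr}

\begin{lem}
\label{NormLem}
Let $\mc B_1$ be an $\eps$-deformation of $\CN^2/\Gamma_1$ to which the action of $\Gamma_2/\Gamma_1$ lifts, and let $\mc B_2$ be the algebra of invariants. Then their parameters satisfy
\[
|\Gamma_2|(\lambda_2,\lambda_2)-|\Gamma_1|(\lambda_1,\lambda_1)=\eps\sum_{g\in\Gamma_2\setminus\Gamma_1}\frac1{2-\tr g}.
\]
\end{lem}
\begin{proof}
By Theorem~\ref{KlyuevThr} we have $\mc B_i=\mc O_c(\Gamma_i)$, with $c$ supported on $\Gamma_1$ and $c_1=\eps$. For trivial $\Gamma_1$ this is seen directly, by lifting $u,v$ equivariantly.

The McKay correspondence identifies $\mathfrak h^*_\Gamma$ with the space of class functions $\chi$ such that $\sum_g\chi(g)=0$. The form becomes
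\[
(\chi,\chi')=\frac1{|\Gamma|}\sum_{g\neq1}(2-\tr g)\chi(g)\chi'(g^{-1}).
\]
On this space $(\lambda,\chi)=|\Gamma|^{-1}\sum_{g\ne1}(c_g-\eps)\chi(g)$. Therefore
\[
|\Gamma|(\lambda,\lambda)=\sum_{g\neq1}\frac{(c_g-\eps)(c_{g^{-1}}-\eps)}{2-\tr g}.
\]
Subtract this formula for $\Gamma_1$ from the one for $\Gamma_2$, and use $\eps^2=\eps$.
\end{proof}

Every term $1/(2-\tr g)$ is a positive real number.

\subsection{The function $q$}

The image in $X_H$ of a subgeneric point is either a smooth point or a point of a leaf of codimension two.

\begin{defn}
Let $\mc A$ be an $\eps$-deformation of $X_H$ with parameter $\lambda$, and let $x\in X_1$ be subgeneric. If the image of $x$ lies on a leaf $\mc L$ with slice $\CN^2/\Gamma$, put $q_{\mc A}(x)=|\Gamma|(\lambda_{\mc L},\lambda_{\mc L})$. If the image is a smooth point, put $q_{\mc A}(x)=0$.
\end{defn}

This function depends only on $\lambda$ and not on $\eps$.

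\begin{prop}
\label{JumpProp}
Let $N$ be normal in $H$, and let $\mc A$ be an $\eps$-deformation of $X_N$ to which the action of $H/N$ lifts. Then
\[
q_{\mc A^{H/N}}(x)=q_{\mc A}(x)+\eps\, r(x),
\]
where $r(x)=0$ if $T_x\cap H=T_x\cap N$, and $r(x)>0$ otherwise. If the map of slices at $x$ is $\CN^2\to\CN^2/\{\pm1\}$, then $r(x)=1/4$.
\end{prop}
\begin{proof}
We restrict to the slice by the method of~\cite[Section 3]{L2}. Let $y\in X_N$ be the image of $x$. Its stabilizer in $H/N$ is $T=(T_x\cap H)/(T_x\cap N)$, and the completion of $\mc A^{H/N}$ at the image of $y$ is $(\mc A_y^\wedge)^T$. If $T$ is trivial, we are done.

Otherwise the image of $y$ is singular, because $T$ acts freely in codimension one. Write $(\mc A^\wedge_y)^T=\mathbb A\widehat\otimes(\mc B_2)_0^\wedge$, where $\mc B_2$ deforms $\CN^2/\Gamma_2$. Then $\mc A_y^\wedge=\mathbb A\widehat\otimes\mc C$, where $\mc C$ is the centralizer of $\mathbb A$ for the bracket, and $\mc C^T=(\mc B_2)^\wedge_0$. The ring $\mc C/\hbar\mc C$ is a normal domain. It is a Galois extension of $\CN[[u,v]]^{\Gamma_2}$ with group $T$, \'etale in codimension one. So it equals $\CN[[u,v]]^{\Gamma_1}$, where $\Gamma_2/\Gamma_1=T$.

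To apply Lemma~\ref{NormLem} we need a grading on $\mc C$. Let $\partial$ be the Euler derivation of $\mathbb A\widehat\otimes(\mc B_2)^\wedge_0$. Let $\partial'$ be the derivation of $\mc A^\wedge_y$ coming from the grading of the Rees algebra. On $(\mc A_y^\wedge)^T$ the difference $\partial-\partial'$ is $\CN[[\hbar]]$-linear and respects the bracket $\{\cdot,\cdot\}$, which for $\eps=1$ means $\hbar^{-2}[\cdot,\cdot]$. A Poisson derivation of a formal symplectic quotient singularity lifts to the smooth cover, hence is Hamiltonian. Induction on the order in $\hbar$ gives $\partial-\partial'=\{a,\cdot\}$ with $a\in(\mc A^\wedge_y)^T$.

The formula $\partial=\partial'+\{a,\cdot\}$ extends $\partial$ to $\mc A^\wedge_y$. The extension commutes with $T$ and preserves $\mathbb A$, so it preserves $\mc C$. A derivation of $\CN[[u,v]]^{\Gamma_1}$ is determined by its restriction to the $\Gamma_2$-invariants. This has two consequences. First, $\partial$ induces the Euler derivation on $\mc C/\hbar\mc C$. Second, the nilpotent part of $\partial$ on $\mc C$ is zero, since it kills $\mc C^T$.

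Thus the eigenvectors of $\partial$ in $\mc C$ span the Rees algebra of an $\eps$-deformation $\mc B_1$ of $\CN^2/\Gamma_1$, and $\mc B_1^T=\mc B_2$. Lemma~\ref{NormLem} and Theorem~\ref{ClassThr} finish the proof.
\end{proof}

For an admissible subgroup $H$ we write $q_H$ for $q_{\mc A_H}$.

\begin{cor}
\label{InvariantCor}
The function $q_H$ is invariant under $K'_H$. In particular, $K'_H$ permutes by conjugation the subgroups $T_x$ with $q_H(x)\neq0$.
\end{cor}
\begin{proof}
Let $O_H$ cover $O$. The deformations $\mc A_H$ and $\CN[O_H]$ have the same parameter, hence the same function $q$. By Proposition~\ref{CommProp} and the case $\eps=0$ of Proposition~\ref{JumpProp}, this function is $q_{\CN[\widehat O]}$. The group $K'_H$ acts on $\CN[\widehat O]$, so it preserves this function.
\end{proof}

\section{Orbits with non-abelian component group}
\label{OrbitsSec}

We use the following information from the tables in~\cite[Section 13.1]{Ca}, \cite{dGE} and~\cite{So}.

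\begin{stat}
\label{TableStat}
There are twelve nilpotent orbits with non-abelian component group. Ten of them are even. They are listed below, together with the number $k$ of nonzero labels in the weighted Dynkin diagram.
\begin{center}
\begin{tabular}{l|c|c}
orbit & $A$ & $k$\\ \hline
$G_2(a_1)$; \ $D_4(a_1)$ in $E_6$, $E_7$, $E_8$ & $S_3$ & $1$\\
$E_7(a_5)$ in $E_7$; \ $E_8(b_6)$; \ $E_8(a_6)$ & $S_3$ & $2$\\
$E_8(b_5)$ & $S_3$ & $3$\\
$F_4(a_3)$ & $S_4$ & $1$\\
$E_8(a_7)$ & $S_5$ & $1$
\end{tabular}
\end{center}
The other two lie in $E_8$ and have $A=S_3$. One is the rigid orbit $D_4(a_1)+A_1$. The other is $E_7(a_5)$, of dimension $206$. It contains the element $e'+e''$ of type $D_6(a_2)+A_1$ in a subalgebra $D_6+A_1$. The element $-1$ of the subgroup $\SL(2,\CN)$ corresponding to $A_1$ represents a transposition in $A$. The orbit of $e'$ has dimension $204$.
\end{stat}

Let $O=G(s+n)$, and let $M$ be the centralizer of $s$. The center of $M$ is connected, so $A(O)$ is the component group of $n$ for the adjoint group of $M$. This describes the non-nilpotent orbits in $\mc S$. For them $M$ is a proper Levi subgroup of type $E_6$, $E_6+A_1$ or $E_7$, and the component of $n$ in the exceptional factor is $D_4(a_1)$ or $E_7(a_5)$. In all these cases $A(O)=S_3$. We record a consequence.

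\begin{lem}
\label{UniversalLem}
A cover of a non-nilpotent orbit with a non-abelian group of deck transformations is the universal cover of an orbit in $\mc S$.
\end{lem}

\begin{prop}
\label{StabProp}
Let $\OO\in\mc S$ be nilpotent and not rigid.
\begin{enumerate}
\item Each $T_x$ is trivial or has prime order. Every transposition generates some $T_x$.
\item Let $A=S_4$ or $S_5$. Then $X_1$ is smooth at subgeneric points, each nontrivial $T_x$ is generated by a transposition, and $H^2(X_H^{reg},\CN)=0$ for all $H$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $T_x$ fixes the orbit $Gx$ pointwise and acts freely on the punctured slice. So the slices of $X_1$ and $X_A$ at $x$ are $\CN^2/\Gamma_1$ and $\CN^2/\Gamma_2$, with $\Gamma_2/\Gamma_1=T_x$.

We first show that some $T_x$ contains an odd permutation. Suppose that $\OO$ is even. Then $X_A$ has a symplectic resolution $Y=T^*(G/P)$ with $\dim H^2(Y,\CN)=k$. Let $A^0$ be the normal subgroup generated by all $T_x$. The map $X_{A^0}\to X_A$ is \'etale outside a subset of codimension four. The resolution is semismall~\cite{Ka}, so the preimage of this subset in $Y$ has codimension at least two. Since $Y$ is simply connected, $A^0=A$.

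Suppose that $\OO=E_7(a_5)$ in $E_8$. The $\SL(2,\CN)$-orbit of a point over $e'+e''$ gives a map $\CN^2\setminus\{0\}\to\OO_1$, which extends to $\CN^2\to X_1$. It intertwines $-1$ with a transposition in $A$. So the image of $0$ is fixed by this transposition. It lies over $e'$, hence is subgeneric.

Next we bound $\dim\PP(X_A)$. For even orbits it equals $k\leq3$. A Levi subalgebra of $E_8$ whose center has dimension at least four has at most $24$ roots, so orbits induced from it have dimension at least $216$. By Theorem~\ref{CoversThr}, the bound $\dim\PP(X_A)\leq3$ holds for $E_7(a_5)$ in $E_8$ as well.

Let $A=S_3$. If $T_x=S_3$, then $\Gamma_2$ maps onto $S_3$. So it has type $D_n$ with $n\geq5$, or type $E_7$. In both cases $\dim\PP_{\mc L}\geq4$, which is impossible. Since $T_{ax}=aT_xa^{-1}$, part 1 follows for $S_3$.

Let $A=S_4$ or $S_5$. Then $\dim\PP(X_A)=1$. So $X_A$ has a single leaf of codimension two, and its type is $A_1$ or $A_2$. The groups $T_x$ over this leaf are conjugate, and all other $T_x$ are trivial. Some $T_x$ contains an odd permutation. Hence the type is $A_1$, the group $T_x=\Gamma_2$ is generated by a transposition, and $\Gamma_1$ is trivial.

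Finally, $F_4(a_3)$ and $E_8(a_7)$ are distinguished. So $\OO_1$ is the quotient of $G$ by a unipotent group, and $H^2(\OO_H,\CN)=0$. The complement of $\OO_H$ in $X_H^{reg}$ has codimension at least two, so $H^2(X^{reg}_H,\CN)=0$.
\end{proof}

\begin{cor}
\label{ParamCor}
Let $A=S_4$ or $S_5$. The rule $\mc A\mapsto q_{\mc A}$ is a bijection from isomorphism classes of $\eps$-deformations of $X_H$ to $G\times H$-invariant functions supported on the set of subgeneric $x$ with $1\neq T_x\subset H$. If $H$ contains no transposition, then $\PP(X_H)=0$.
\end{cor}
\begin{proof}
The $G\times H$-orbits in this set correspond to the leaves of codimension two in $X_H$. All of these leaves have type $A_1$, and $q$ is a coordinate on $\PP_{\mc L}/W_{\mc L}=\CN/\{\pm1\}$.
\end{proof}

\section{Description of the fibres}
\label{FibresSec}

\begin{proof}[Proof of Theorem~\ref{MainThr}]
Let $I$ be the ideal of some cover, and let $\OO$, $A$, $K$ be as in Section~\ref{UniqSec}. By Corollary~\ref{FibreCor}, the covers with ideal $I$ are the $O_H$. We find among them the orbits and the universal covers of orbits from $\mc S$. By Lemma~\ref{AutLem}, the former require $H$ to be self-normalizing in $K$. The latter require $\Norm_K(H)/H$ to be $S_3$, $S_4$ or $S_5$.

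If $A$ is abelian, then only $O_K$ can be an orbit, and $I$ does not come from $\mc S$.

Let $\OO$ be the rigid orbit $D_4(a_1)+A_1$. By Theorem~\ref{CoversThr} every $O_H$ covers $\OO$, so no orbit other than $\OO$ has ideal $I$. For $I=J(\widehat\OO)$, Lemma~\ref{AutLem} gives $K=A$, and $O_A=\OO$.

In the remaining cases Proposition~\ref{StabProp} and Corollary~\ref{CoreCor} provide the smallest admissible subgroup $N$. If $K/N$ is nilpotent, it has no proper self-normalizing subgroup and no subquotient $S_m$ with $m\geq3$. Then the fibre again has at most one element, and $I$ does not come from $\mc S$.

So we assume that $K/N$ is not nilpotent. If $A=S_4$ or $S_5$, then $N$ is generated by transpositions and $\Norm_A(N)/N$ is not nilpotent. Hence either $N$ is trivial, or $A=S_5$ and $N$ is generated by one transposition. This leaves three cases.

\paragraph{Case 1: $A=S_3$.}
Here $K=A$ and $N=1$. The only $O_H$ with a non-abelian group of deck transformations is $O_1$. It is universal by Proposition~\ref{CommProp}.

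The self-normalizing subgroups are $A$ and, up to conjugacy, a subgroup $H$ of order two. The cover $O_A$ is an orbit, since $K'_A=A$. Choose $x$ with $T_x=H$, and let $a$ be a $3$-cycle. Then $T_{ax}\cap H=1$. The function $q_1$ is $A$-invariant, because $A$ acts on $\mc A_1$. Proposition~\ref{JumpProp} gives
\[
q_H(ax)=q_1(ax)=q_1(x)\neq q_H(x).
\]
By Corollary~\ref{InvariantCor}, $a\notin K'_H$. So $K'_H=H$, and $O_H$ is an orbit. The fibre has two elements.

\paragraph{Case 2: $A=S_4$ or $S_5$, and $N=1$.}
We have $\PP(X_1)=0$. So $O_1=\widehat\OO$, and $K=A$ by Lemma~\ref{AutLem}. By Proposition~\ref{JumpProp}, $q_H(x)$ equals $1/4$ if $1\neq T_x\subset H$, and $0$ otherwise. Thus $K'_H$ normalizes the subgroup $H^0$ generated by the transpositions in $H$.

Up to conjugacy, the self-normalizing subgroups are
\[
S_4,\ S_3,\ P_8\ \text{ in } S_4;\qquad S_5,\ S_4,\ S_3\times S_2,\ P_8,\ F_{20}\ \text{ in } S_5.
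\]
Here $P_8$ is a Sylow $2$-subgroup and $F_{20}$ is the normalizer of a Sylow $5$-subgroup. Each of them except $F_{20}$ satisfies $\Norm_A(H^0)=H$, hence gives an orbit. The group $F_{20}$ contains no transposition. By Corollary~\ref{ParamCor} it gives the six-fold cover $\OO_{F_{20}}$, which is not an orbit. So the fibre has three elements for $S_4$ and four for $S_5$.

Now we look for nontrivial $H$ with non-abelian $\Norm_A(H)/H$. One is the Klein four-group of double transpositions. It contains no transposition, so it gives a non-universal cover of $\OO$. The only other one is $H=\langle(12)\rangle$ in $S_5$. Here $q_H\neq0$, so $O_H$ covers a non-nilpotent orbit $O_*$. By Lemma~\ref{UniversalLem}, $O_*\in\mc S$ and $O_H=\widehat O_*$.

\paragraph{Case 3: $A=S_5$ and $N=\langle(12)\rangle$.}
Here $K=\Norm_A(N)=S_2\times S_3$. The only $O_H$ with a non-abelian group of deck transformations is $O_N$. The self-normalizing admissible subgroups are $K$ and, up to conjugacy, $H=\langle(12),(34)\rangle$.

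The function $q_K$ equals $1/4$ when $T_x=\langle(34)\rangle$ and vanishes when $T_x=\langle(13)\rangle$. So $K'_K\neq A$. Since $K$ is a maximal subgroup, $O_K$ is an orbit. For $H$, Proposition~\ref{JumpProp} gives
\[
q_H(x)=\begin{cases} q_N(x), & T_x=\langle(12)\rangle,\\ 1/4, & T_x=\langle(34)\rangle,\\ 0 & \text{otherwise.}\end{cases}
\]

Suppose that $q_N\neq0$. By Lemma~\ref{UniversalLem}, $O_N$ is the universal cover of a non-nilpotent orbit in $\mc S$. By Corollary~\ref{InvariantCor}, $K'_H$ normalizes $H$. Then Lemma~\ref{AutLem} gives $K'_H=\Norm_K(H)=H$. The fibre has two elements.

Suppose that $q_N=0$. Then $O_N=\OO_N$ is not universal, so $I$ does not come from $\mc S$. We must show that $O_H$ is not an orbit. Put $N'=\langle(34)\rangle$. Let $\mc C$ be the $0$-deformation of $X_{N'}$ with $q_{\mc C}(x)=1/4$ whenever $T_x=N'$. Its parameter is fixed by $\Norm_A(N')$. By Lemma~\ref{AutLem}, $\mc C=\CN[\widetilde O]$ for a cover $\widetilde O$ whose group of deck transformations is $\Norm_A(N')/N'\cong S_3$. By the case $\eps=0$ of Proposition~\ref{JumpProp}, the function $q$ of $\mc C^{H/N'}$ is $q_H$. Corollary~\ref{ParamCor} now shows that $O_H$ is the quotient of $\widetilde O$ by a subgroup of order two in $S_3$. This is a cover of degree at least three, so the fibre has one element.

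\medskip
We have found a fibre with more than one element only when $I=J(\widehat O)$ for some $O\in\mc S$. The orbit $O$ was unique, except for the pair $E_8(a_7)$, $O_*$. In each case the size of the fibre is the one stated in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
The orbit method map of a semisimple Lie algebra is the product of the maps for its simple factors. Every exceptional type contains an even orbit from Statement~\ref{TableStat}, so the first claim follows from Theorem~\ref{MainThr}.

If $O_H$ is an orbit, then $d(O_H)=[A:H]$. On a nontrivial fibre these indices are $1,3$ in Case 1; $1,3,4$ or $1,5,10,15$ in Case 2; and $10,30$ in Case 3. In each fibre they are distinct.
\end{proof}

\subsection{Examples}

In types $G_2$, $F_4$ and $E_6$ the theorem gives exactly one nontrivial fibre, with $2$, $3$ and $2$ elements respectively. We list these orbits $G(s+n)$ and check, without using the theorem, that their ideals agree. Simple roots and fundamental weights $\varpi_i$ are numbered as in Bourbaki. In each row $n$ is the Richardson element of the centralizer $M$ of $s$ attached to a Levi subgroup $L\subset M$.

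\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\g$ & $s$ & $n$ & simple roots of $L$ & $\gamma$ & dimension\\ \hline
$G_2$ & $\varpi_1/2$ & $0$ & $2$ & $\varpi_1$ & $10$\\
 & $\varpi_2/2$ & $0$ & $1$ & & \\ \hline
$F_4$ & $\varpi_2/2$ & $0$ & $1,3,4$ & $\varpi_3$ & $40$\\
 & $\varpi_3/2$ & $0$ & $1,2,4$ & & \\
 & $\varpi_1/2$ & $(2^2,1^2)$ in $\mathfrak{sp}_6$ & $2,3$ & & \\ \hline
$E_6$ & $\varpi_4/2$ & $0$ & $1,2,3,5,6$ & $\varpi_4$ & $58$\\
 & $\varpi_2/2$ & $(2^2,1^2)$ in $\mathfrak{sl}_6$ & $1,3,4,6$ & &
\end{tabular}
\end{center}

The quantization attached to $Mn$ is the algebra of differential operators on half-densities on the partial flag variety of $M$ determined by $L$. In the case of $\mathfrak{sp}_6$ one takes its invariants under an involution. Losev's construction is compatible with parabolic induction, so the ideal of $G(s+n)$ has infinitesimal character $s+\rho_L$, see~\cite{L1,LMM}. In every row this weight is conjugate to $\gamma$:
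\begin{enumerate}
\item In $G_2$ we get the short roots $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$.
\item In $F_4$ we get $\frac12(3,1,-1,1)$, $(1,1,0,-1)$ and $\frac12(1,1,3,1)$. These are lattice vectors of square $3$, and all such vectors are conjugate to $\varpi_3$.
\item In $E_6$ we get two vectors of square $6$ in the root lattice, and all such vectors are conjugate to $\varpi_4$.
\end{enumerate}

The element $2\gamma$ is the Dynkin characteristic of the self-dual orbit $G_2(a_1)$, $F_4(a_3)$ or $D_4(a_1)$ in the dual Lie algebra. By Barbasch and Vogan~\cite{BV}, the maximal ideal with infinitesimal character $\gamma$ has associated variety of dimension $10$, $40$ or $58$ respectively. A proper inclusion of primitive ideals lowers this dimension. So each orbit in the table is sent to this maximal ideal.

\begin{rem}
In types $G_2$ and $F_4$ the fibre contains two semisimple orbits. Thus no version of the orbit method that quantizes semisimple orbits by twisted differential operators in the usual way can be injective in these types. The covers responsible for the coincidence in $G_2$ are the shared orbits of Brylinski and Kostant~\cite{BK} for the chain $G_2\subset\mathfrak{so}_7\subset\mathfrak{so}_8$.
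\end{rem}

\end{document}
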